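\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}

\title{The Power of Unit Particles under Periodic Global Control}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Global control, tilt models, transients, comparator circuits, PSPACE-completeness}

\newcommand{\FT}{\ensuremath{\mathrm{FT}}}
\newcommand{\SSt}{\ensuremath{\mathrm{S1}}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cP}{\textsf{P}}
\newcommand{\cNP}{\textsf{NP}}
\newcommand{\cCC}{\textsf{CC}}
\newcommand{\cPS}{\textsf{PSPACE}}
\newcommand{\swap}{\operatorname{swap}}
\newcommand{\gate}{\operatorname{gate}}

\begin{document}
\maketitle

\begin{abstract}
The simplest way to control a swarm of particles by global signals is to repeat one cycle of moves,
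such as a clockwise rotation. With a single domino among the particles, such a system can simulate
space-bounded Turing machines. We determine what unit particles can do on their own.
(1)~On every board with $N$ pixels and for every cycle of moves, with or without sources and sinks,
the configuration evolves by a fixed permutation of the pixels after $\BigO(N^2\log N)$ rounds. This
is optimal up to the logarithm. As a result, occupancy, vacancy, and shape reconfiguration are
decidable in polynomial time, and occupancy is complete for the comparator circuit class~\cCC.
(2)~Tracking one marked particle in the same systems is \cPS-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

Particles that are too small to carry their own controllers can be steered by an external field, at
the price that all of them receive the same command. Tilt models describe this situation on a grid:
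each command moves every particle in one direction, either by a single step or until it is blocked.
In a device that runs unattended, the commands are not even chosen. The field rotates, the same cycle
of moves repeats forever, and all useful behavior has to come from the shape of the board.

How much can such a device do? Becker et al.~\cite{particle} built logic gates from unit particles
under a clockwise rotation. They also proved that unit particles cannot realize fan-out, and added
dominoes for this purpose. Avila-Jimenez et al.~\cite{deterministic} recently showed that one domino
suffices to simulate space-bounded Turing machines, which makes all the standard tilt problems
\cPS-complete under rotation. The basic case, with unit particles only, has remained open. The missing
fan-out gate does not settle it: unit particles give rise to \cPS-complete problems when the moves can
be chosen freely~\cite{soda}, and under rotation they can have superpolynomial periods.

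Our starting point is the framework of Fekete et al.~\cite{fill}, who explain draining and filling in
several tilt models by two abstract properties of moves, monotonicity and volume preservation. We show
that these two properties govern the entire long-term behavior under periodic control. They do not,
however, govern the paths of individual particles.

\subsection{Our Contributions}

We classify the standard tilt problems for unit particles under periodic control, see
\cref{tbl:results}. There are two main results.

\begin{enumerate}[(1)]
\item Indistinguishable particles settle quickly.
  \begin{enumerate}[(1.1)]
  \item On $N$ pixels, every configuration becomes periodic within $\BigO(N^2\log N)$ rounds and is
    from then on moved by a fixed permutation of the pixels (\cref{thm:settle}). This holds for every
    cycle of monotone, nonexpansive moves. It covers all models of~\cite{fill}, with sources and sinks.
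  \item A plain rotation can require $\Omega(N^2)$ rounds (\cref{thm:lower}).
  \item \textsc{Occupancy}, \textsc{Vacancy}, and \textsc{ShapeReconfiguration} are in \cP\
    (\cref{thm:poly}). In the full tilt model, the first two are \cCC-complete (\cref{thm:cc}). Thus,
    the domino of~\cite{deterministic} is necessary for these problems, unless $\cP=\cPS$.
  \end{enumerate}
\item Labels restore the full complexity. \textsc{Relocation} and \textsc{LabeledReconfiguration} are
  \cPS-complete for unit particles under a fixed rotation, in both the full tilt and the single step
  model (\cref{thm:pspace}). For these two problems, no domino is needed.
\end{enumerate}

We also observe that periodic control suffices to fill every fillable polyomino, and that a suitable
cycle can be computed from the boundary in polynomial time (\cref{prop:fill}). This resolves the issue
of memory raised in~\cite{fill}.

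\begin{table}[htb]
\centering\small
\caption{Complexity in the full tilt model. The suffix ``-c'' indicates completeness.}\label{tbl:results}
\begin{tabular}{llll}
 & Unit particles, & One domino, & Unit particles, periodic\\
Problem & free moves~\cite{soda,fill} & periodic~\cite{deterministic} & (this paper)\\
\hline
Occupancy & \cPS-c & \cPS-c & \cCC-c\\
Vacancy & \cPS-c & \cPS-c & \cCC-c\\
Reconfiguration & \cPS-c & \cPS-c & in \cP\ (unlabeled), \cPS-c (labeled)\\
Relocation & \cPS-c & \cPS-c & \cPS-c\\
\end{tabular}
\end{table}

\subsection{Related Work}

With freely chosen moves, occupancy and reconfiguration are \cPS-complete in the full tilt
model~\cite{soda}, and so is relocation in the single step model~\cite{cccg}. Fekete et
al.~\cite{simple} extended the former results to boards without holes and proved that vacancy is
\cPS-complete in the single step model, as conjectured in~\cite{fill}. For periodic control of unit
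particles, the closest result is that \textsc{TiltCover}, a common generalization of occupancy and
shape reconfiguration, is \cNP-hard~\cite{automata}. We show that it lies in \cNP.

Periodic points of $\ell_1$-nonexpansive maps have been studied through the lattices that they
generate, beginning with Scheutzow~\cite{scheutzow}; see~\cite{lemmens} for an account.
\Cref{lem:order} is the Boolean case of this idea. Mayr and Subramanian~\cite{mayr} introduced the
class \cCC\ in their study of networks without fan-out; see also~\cite{cfl}. Feder~\cite{feder} treats
stability and convergence of nonexpansive networks that need not be monotone. We have not been able to
check his monograph for an explicit bound on the time to reach a periodic state, and a polynomial one
may well be found there. What we claim in \cref{thm:settle} is the near-optimal bound. We know of no
earlier use of this theory for tilt models.

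Our hardness proof uses the idea of Cai and Furst~\cite{caifurst} that, by Barrington's
theorem~\cite{barrington}, a clock and a constant amount of persistent memory suffice for \cPS. The
collision of two particles in a corridor that we use as a gate goes back to~\cite{particle}.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{fill}. A \emph{board} has a finite set $V\subset\mathbb{Z}^2$ of
$N$ \emph{pixels}. All boards that we construct are polyominoes. A \emph{segment} is a maximal
contiguous part of a row or a column. A \emph{configuration} is a set $C\subseteq V$ of
\emph{occupied} pixels, all other pixels being \emph{free}. A \emph{move} is a map $2^V\to2^V$.

In the \emph{single step model} $\SSt=\{u_1,d_1,\ell_1,r_1\}$, the move $\ell_1$ shifts a particle one
pixel to the left if some pixel to its left in its row segment is free. In the \emph{full tilt model}
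$\FT=\{u_\infty,d_\infty,\ell_\infty,r_\infty\}$, the move $\ell_\infty$ repeats $\ell_1$ until nothing
changes. The other directions are analogous. These descriptions also apply to labeled particles, which
never overtake each other in a segment. A \emph{sink} at $s$ is the move $C\mapsto C\setminus\{s\}$,
and a \emph{source} at $s$ is the move $C\mapsto C\cup\{s\}$. The \emph{dual} of a move $m$ is
$C\mapsto V\setminus m(V\setminus C)$. In \FT, it is the move in the opposite direction~\cite{fill}.

A move $m$ is \emph{monotone} if $m(C)\subseteq m(D)$ whenever $C\subseteq D$. It is
\emph{volume-preserving} if $|m(C)|=|C|$ for all $C$, and \emph{nonexpansive} if
$|m(C)\mathbin{\triangle}m(D)|\le|C\mathbin{\triangle}D|$ for all $C,D$. All three properties are
preserved by composition and duality. A monotone move is nonexpansive if and only if adding one
particle to its argument adds at most one particle to the result. The moves of \FT, \SSt, and their
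interval extensions are monotone and volume-preserving~\cite{fill}, which gives the following.

\begin{observation}\label{obs:moves}
Every composition of sources, sinks, moves of \FT, \SSt, or their interval extensions, and duals of
such moves is monotone and nonexpansive.
\end{observation}

A \emph{cycle} is a finite word $w$ of moves, applied from left to right. One application of $w$ is a
\emph{round}, and we write $w(C)$ for its result. The \emph{run} from $C$ consists of $C$ and the
configurations after each move of $www\cdots$. The \emph{rotation} is the cycle
$r_\infty d_\infty\ell_\infty u_\infty$ in \FT\ and the cycle
$r_1^{420}d_1^{420}\ell_1^{420}u_1^{420}$ in \SSt. A configuration $C$ is \emph{periodic} for a move
$f$ if $f^k(C)=C$ for some $k\ge1$.

The input of each problem below contains a board, listed pixel by pixel, a cycle, and an initial
configuration. The question is whether some configuration of the run
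\begin{itemize}
\item contains a given pixel (\textsc{Occupancy}), or omits it (\textsc{Vacancy});
\item equals a given set (\textsc{ShapeReconfiguration}), or contains it (\textsc{TiltCover});
\item has one marked particle on a given pixel (\textsc{Relocation});
\item has every particle on a pixel prescribed for it (\textsc{LabeledReconfiguration}).
\end{itemize}
In \FT\ and \SSt, all of these problems are in \cPS, by simulating the run with a counter.

\section{Settling under Periodic Control}\label{sec:settle}

In this section we prove the following theorem. By \cref{obs:moves}, it applies to one round of any
cycle, however long.

\begin{theorem}\label{thm:settle}
Let $f$ be a monotone, nonexpansive move on $N$ pixels. Then $f^t(C)$ is periodic for every
configuration $C$ and every
\[ t\ \ge\ T(N):=N+\lceil 4N^2\log_2N\rceil . \]
Moreover, there is a permutation $\pi$ of $V$ such that $f(D)=\pi(D)$ for every periodic $D$. It can
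be computed in polynomial time, given evaluations of $f$.
\end{theorem}

We first uncover a partial order on the pixels, and show that up to the permutation $\pi$, particles
only descend in this order. We then prove that the number of inversions is halved every $2N^2$ rounds.
Until \cref{subsec:general}, we assume that $f$ is monotone and volume-preserving.

\subsection{Periodic Configurations}

A \emph{down-set} of a partial order $\preceq$ is a set that contains, with each element $q$, the whole
set $\dn q=\{p:p\preceq q\}$.

\begin{lemma}\label{lem:order}
There are a partial order $\preceq$ on $V$ and an automorphism $\pi$ of this order such that the
periodic configurations are exactly the down-sets, and $f(D)=\pi(D)$ for every down-set~$D$.
\end{lemma}
\begin{proof}
As $2^V$ is finite, some power $e=f^k$ with $k\ge1$ satisfies $e\circ e=e$. Its fixed points are
exactly the periodic configurations of $f$. Let $\mathcal{P}$ denote this family. For
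$C,D\in\mathcal{P}$, monotonicity gives $e(C\cap D)\subseteq C\cap D$ and $e(C\cup D)\supseteq C\cup D$.
Both are equalities because $e$ preserves volume. So $\mathcal{P}$ is closed under union and
intersection, and it contains $\varnothing$ and $V$.

Write $p\preceq q$ if every member of $\mathcal{P}$ that contains $q$ also contains $p$. This is a
preorder whose down-sets are the members of $\mathcal{P}$. Applying $e$ to a chain of $N+1$ distinct
configurations yields a chain of $N+1$ distinct members of $\mathcal{P}$. This chain separates any two
pixels, so $\preceq$ is antisymmetric.

On $\mathcal{P}$, the move $f$ is a bijection with inverse $f^{k-1}$, and both maps preserve inclusion.
Hence $f$ is an automorphism of the lattice $\mathcal{P}$. It permutes the join-irreducible members,
which are the sets $\dn q$. Define $\pi$ by $f(\dn q)=\dn\pi(q)$. Then $\pi$ is an automorphism of
$\preceq$, and $f(D)=\bigcup_{q\in D}\dn\pi(q)=\pi(D)$ for every down-set $D$.
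\end{proof}

We split $f$ as $\pi\circ g$, where $g=\pi^{-1}\circ f$. The move $g$ is monotone and
volume-preserving, and it fixes every down-set. A pair $(p,q)$ with $p\prec q$ is a \emph{cover} if no
pixel lies strictly between $p$ and $q$ in the order. The permutation $\pi$ acts on pairs
coordinatewise and maps covers to covers. We call a cover $(p,q)$ \emph{active} if
\[ g(\dn q\setminus\{p\})=\dn q\setminus\{q\}. \]

\begin{lemma}\label{lem:active}
Every $\pi$-orbit of covers contains an active cover.
\end{lemma}
\begin{proof}
For a cover $(p,q)$, the set $Y=\dn q\setminus\{p\}$ lies between the down-sets
$\dn q\setminus\{p,q\}$ and $\dn q$. So does $g(Y)$, which therefore equals $Y$ or
$\dn q\setminus\{q\}$. If $(p,q)$ is not active, then $f(Y)=\pi(Y)=\dn\pi(q)\setminus\{\pi(p)\}$. If no
cover in the orbit is active, induction gives $f^t(Y)=\pi^t(Y)$ for all $t$, so $Y$ is periodic. But $Y$
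is not a down-set, contradicting \cref{lem:order}.
\end{proof}

\subsection{Counting Inversions}

An \emph{inversion} of $C$ is a pair $(p,q)$ with $p\prec q$, $p\notin C$, and $q\in C$. Let $I(C)$ be
the number of inversions. Then $I(C)\le N^2/4$, and $C$ is periodic if and only if $I(C)=0$. Since
$\pi$ is an automorphism, we have
\[ \Delta(C):=I(C)-I(f(C))=I(C)-I(g(C)). \]

\begin{lemma}\label{lem:drop}
For every configuration $C$, each of the following numbers is at most $\Delta(C)$.
\begin{enumerate}[(a)]
\item The number of covers that are inversions of $C$, but not of $g(C)$.
\item The number of pixels $q$ for which some active cover $(p,q)$ is an inversion of $C$.
\end{enumerate}
In particular, $\Delta(C)\ge0$.
\end{lemma}
\begin{proof}
Let $C'=g(C)$. For every down-set $E$ we have $g(C\cap E)\subseteq C'\cap E$, so
$|C'\cap E|\ge|C\cap E|$. If $E$ is the down-set generated by a set $S\subseteq C\setminus C'$, it
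follows that
\[ |E\cap(C'\setminus C)|\ \ge\ |E\cap(C\setminus C')|\ \ge\ |S|. \]
By Hall's theorem, there is a perfect matching between $C\setminus C'$ and $C'\setminus C$ in which
every pixel of $C\setminus C'$ lies above its partner. Let $\mu$ be the permutation of $V$ that
exchanges partners and fixes all other pixels. Then $\mu(C)=C'$. Furthermore, $\mu(q)\preceq q$ for
$q\in C$, and $p\preceq\mu(p)$ for $p\notin C$.

The map $(p,q)\mapsto(\mu(p),\mu(q))$ is a bijection from $(V\setminus C)\times C$ to
$(V\setminus C')\times C'$. If the image of $(p,q)$ is an inversion of $C'$, then
\begin{equation}\label{eq:chain}
p\preceq\mu(p)\prec\mu(q)\preceq q,
\end{equation}
so $(p,q)$ is an inversion of $C$. Hence $\Delta(C)$ counts the inversions of $C$ whose image is not an
inversion of $C'$. We call these \emph{destroyed}.

(a) If an inversion $(p,q)$ of $C$ is a cover and is not destroyed, then \eqref{eq:chain} forces
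$\mu(p)=p$ and $\mu(q)=q$. So it is an inversion of $C'$.

(b) Let the active cover $(p,q)$ be an inversion of $C$. Put $Y=\dn q\setminus\{p\}$ and
$E=\dn q\setminus\{q\}$. Then $g(C\cap Y)\subseteq C'\cap g(Y)=C'\cap E$, and $|C\cap Y|=|C\cap E|+1$.
Thus $E$ has fewer free pixels in $C'$ than in $C$, so some $p'\in E\setminus C$ has $\mu(p')\notin E$.
The inversion $(p',q)$ is destroyed, because $\mu(p')\prec\mu(q)\preceq q$ would imply
$\mu(p')\in E$. Different pixels $q$ yield different destroyed inversions.
\end{proof}

A single inversion may wait for $\Theta(N^2)$ rounds before anything happens to it. The key is that
these waiting times overlap, which we capture by averaging over orbits. For a pair $z=(p,q)$ with
$p\prec q$, let $\rho_z(C)$ be the fraction of the pairs in the $\pi$-orbit of $z$ that are inversions
of $C$. Equivalently, $\rho_z(C)$ is the probability that $\pi^j(z)$ is an inversion, for a uniformly
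random residue $j$ modulo the order of $\pi$.

\begin{lemma}\label{lem:orbit}
For every such pair $z$ and every configuration $C$, we have $\sum_{t\ge0}\rho_z(f^t(C))\le2I(C)$.
\end{lemma}
\begin{proof}
Write $C_t=f^t(C)$ and $z=(p,q)$. Choose a chain $p=v_0\prec v_1\prec\dots\prec v_r=q$ in which every
$e_i=(v_{i-1},v_i)$ is a cover. If $\pi^j(z)$ is an inversion, then so is at least one of the pairs
$\pi^j(e_i)$. Therefore,
\begin{equation}\label{eq:union}
\rho_z(C_t)\le\sum_{i=1}^r\rho_{e_i}(C_t).
\end{equation}
Let $O_i$ be the orbit of $e_i$, and choose an active cover $a_i\in O_i$ by \cref{lem:active}. Since
$|\dn v|$ is invariant under $\pi$, the pixels $v_i$ lie in distinct cycles of $\pi$. So the orbits
$O_i$ are disjoint, and the upper pixels of $a_1,\dots,a_r$ are distinct.

A \emph{violation} is a pair $(t,e)$ such that $e$ belongs to some $O_i$ and is an inversion of $C_t$.
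We give it the weight $1/|O_i|$. The total weight of all violations is the sum of the right-hand side
of \eqref{eq:union} over all $t$.

Call the violation $(t,e)$ \emph{final} if $e=a_i$ or if $e$ is not an inversion of $g(C_t)$. If it is
not final, then $(t+1,\pi(e))$ is again a violation, because $C_{t+1}=\pi(g(C_t))$. We call this its
\emph{successor}. Each violation is the successor of at most one other. Since $\pi$ permutes $O_i$
cyclically, following successors leads to a final violation within $|O_i|-1$ steps. The violations
thus split into paths, each of which ends in a final violation and has weight at most~$1$.

By the two parts of \cref{lem:drop}, there are at most $2\Delta(C_t)$ final violations at time $t$. The
total weight is therefore at most $2\sum_{t\ge0}(I(C_t)-I(C_{t+1}))\le2I(C)$.
\end{proof}

\begin{proposition}\label{prop:vp}
If $f$ is monotone and volume-preserving, then $f^t(C)$ is periodic for all $C$ and all
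$t\ge4N^2\log_2N$.
\end{proposition}
\begin{proof}
There are at most $N^2/2$ pairs $z=(p,q)$ with $p\prec q$, and $\sum_z\rho_z(D)=I(D)$ for every
configuration $D$. Summing \cref{lem:orbit} over $z$ gives
\[ \sum_{t\ge0}I(f^t(C))\le N^2\,I(C). \]
The terms on the left do not increase, so $I(f^{2N^2}(C))\le I(C)/2$ for every $C$. As
$I(C)\le N^2/4$, no inversion is left after $\lfloor2\log_2N\rfloor$ such halvings.
\end{proof}

\subsection{Sources and Sinks}\label{subsec:general}

It remains to remove the assumption that $f$ preserves volume.

\begin{proof}[Proof of \cref{thm:settle}]
By monotonicity, the sequence $f^t(\varnothing)$ increases and the sequence $f^t(V)$ decreases. Hence
$L=f^N(\varnothing)$ and $U=f^N(V)$ are fixed points, and $L\subseteq f^t(C)\subseteq U$ for all $C$
and all $t\ge N$. In particular, every periodic configuration lies between $L$ and $U$.

If $L\subseteq C\subseteq U$, then $L\subseteq f(C)\subseteq U$. Nonexpansiveness gives
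$|f(C)\setminus L|\le|C\setminus L|$ and $|U\setminus f(C)|\le|U\setminus C|$, so $|f(C)|=|C|$. Thus
$D\mapsto f(L\cup D)\setminus L$ is a monotone, volume-preserving move on $U\setminus L$. We apply
\cref{prop:vp,lem:order} to this move and extend $\pi$ to $V$ by the identity.

To compute $\pi$, take a maximal chain of configurations from $L$ to $U$ and apply $f^{T(N)}$ to its
members. The result is a maximal chain $L=D_0\subset D_1\subset\dots\subset D_k=U$ of periodic
configurations. The permutation $\pi$ maps the pixel in $D_i\setminus D_{i-1}$ to the pixel in
$f(D_i)\setminus f(D_{i-1})$.
\end{proof}

\section{Simulating Networks on a Board}\label{sec:networks}

All our lower bounds use one geometric construction.

\begin{definition}
A \emph{network} consists of a finite set of \emph{slots}, a permutation $\nu$ of the slots, and a
partition of the slots into \emph{blocks} of size one or two. Each block has a \emph{front} slot, and a
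block of size two also has a \emph{back} slot. A slot holds at most one particle. In one \emph{round},
every particle in a back slot first advances to the front slot of its block if that slot is free. Then
every particle moves from its slot $v$ to $\nu(v)$.

A \emph{layout} places the blocks at distinct points of $\mathbb{Z}^2$ such that, for every slot $v$,
the blocks of $v$ and $\nu(v)$ differ by at most $2$ in each coordinate.
\end{definition}

\begin{lemma}\label{lem:board}
For a network with a layout in an $a\times b$ box, there is a polyomino with $\BigO(ab)$ pixels and a
distinct pixel $h(v)$ for each slot $v$ with the following properties, in both \FT\ and \SSt.
\begin{enumerate}[(a)]
\item One rotation acts on labeled particles at the pixels $h(v)$ like one round of the network.
\item If $\{v\}$ is a block, then a particle visits $h(v)$ during the run if and only if it is in the
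  slot $v$ after some number of rounds.
\end{enumerate}
The polyomino can be computed in logarithmic space, with coordinates given in unary.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=0.7,every node/.style={font=\small}]
\draw[thick,->] (0,3.4) -- (10.4,3.4);
\draw[->] (9.6,3.4) -- (9.6,0) -- (3.2,0) -- (3.2,1.9);
\draw[->] (10.5,3.4) -- (10.5,0.9) -- (6,0.9) -- (6,4.4);
\foreach \x/\y in {0/3.4,1.6/3.4,9.6/3.4,10.5/3.4,9.6/0,10.5/0.9,3.2/0,6/0.9,3.2/2,6/4.5}
  \fill (\x,\y) circle (2.5pt);
\node[above] at (0,3.4) {$h(v')$};
\node[above] at (1.6,3.4) {$h(v)$};
\node[above] at (9.2,3.4) {$c_1(v')$};
\node[right] at (10.5,3.4) {$c_1(v)$};
\node[right] at (10.5,0.9) {$c_2(v)$};
\node[right] at (9.6,0) {$c_2(v')$};
\node[left] at (6,0.9) {$c_3(v)$};
\node[left] at (3.2,0) {$c_3(v')$};
\node[left] at (3.2,2) {$h(\nu(v'))$};
\node[right] at (6,4.5) {$h(\nu(v))$};
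\end{tikzpicture}
\caption{The corridors for a block with front slot $v$ and back slot $v'$, not to scale.}\label{fig:block}
\end{figure}

\begin{proof}
For a block at $(i,j)$, let $X=70i+10(j\bmod7)$ and $Y=70j+10(i\bmod7)$. For a slot $v$ of this block,
let $\varepsilon=1$ if $v$ is the front slot and $\varepsilon=0$ otherwise, and put
\[
h(v)=(X+2\varepsilon,\,Y),\quad c_1(v)=(X+214+\varepsilon,\,Y),\quad
c_2(v)=(X+214+\varepsilon,\,Y-208+2\varepsilon).
\]
Let $c_3(v)$ have the $x$-coordinate of $h(\nu(v))$ and the $y$-coordinate of $c_2(v)$. The board
contains the following straight \emph{corridors} of width one, see \cref{fig:block}. Each block has a
rightward corridor from $(X,Y)$ to $(X+215,Y)$. Each slot $v$ has a downward corridor from $c_1(v)$ to
$c_2(v)$, a leftward corridor from $c_2(v)$ to $c_3(v)$, and an upward corridor from $c_3(v)$ to
$h(\nu(v))$. These directions are correct: the pixel $h(\nu(v))$ has $x\le70i+202$ and $y\ge70j-140$,
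whereas $c_2(v)$ has $x\ge70i+214$ and $y\le70j-146$.

To make the board connected, we add all columns of the bounding box with $x\equiv7\pmod{10}$ and one of
its rows with $y\equiv7\pmod{10}$. Every rightward corridor crosses one of these columns. The size and
the computability of the board are clear.

Assign each upward corridor to the block that it enters, and every other corridor to the block that it
leaves. Modulo $10$, horizontal corridors have $y\in\{0,2,4\}$ and vertical corridors have
$x\in\{0,2,4,5\}$. The residue determines the direction of the corridor and, unless it is rightward,
whether it serves a front or a back slot. Hence two horizontal corridors on the same line have the same
direction and belong to different blocks with the same $Y$. The values of $i$ for these blocks differ
by a nonzero multiple of $7$. The horizontal corridors of a block lie in the range
$70i-140\le x\le70i+275$, so the two corridors neither overlap nor touch. The same argument applies to
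vertical corridors, which lie in the range $70j-348\le y\le70j+60$.

The pixel just beyond the end of a horizontal corridor has $x\in\{1,6,9\}$ modulo $10$. The pixel just
beyond the end of a vertical corridor has $y\in\{1,3\}$ modulo $10$. Such a pixel lies on no
perpendicular corridor, no added line, and no corridor on the same line. So every corridor ends at the
boundary, and distinct parallel corridors lie in distinct segments.

Now follow one rotation. The move to the right takes the particles of a block to the end of its
rightward corridor, preserving their order. A lone particle stops at $c_1$ of the front slot, and a
second one stops at $c_1$ of the back slot. This is the first half of a round. The other three moves
take a particle from $c_1(v)$ via $c_2(v)$ and $c_3(v)$ to $h(\nu(v))$, and it is alone in its segment
each time. All corridors are shorter than $420$, so \SSt\ behaves in the same way. This proves~(a).
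For~(b), note that particles only travel along corridors, and the only corridors through $h(v)$ are
the upward corridor into $v$ and the rightward corridor of its block.
\end{proof}

To lay out a ring of length $k$, we fold it. The map $\kappa_k(s)=\min\{2s,\,2(k-s)-1\}$ is a
permutation of $\{0,\dots,k-1\}$ whose values at cyclically consecutive arguments differ by at most~$2$.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, there are a polyomino with $\BigO(k)$ pixels and a configuration that is not
periodic after $k^2$ rotations, in both \FT\ and \SSt.
\end{theorem}
\begin{proof}
Take two rings of slots $a_0,\dots,a_{k-1}$ and $b_0,\dots,b_k$, and let $\nu$ advance each ring by
one. The only block of size two has front $a_0$ and back $b_0$. Place the block of $a_s$ at
$(\kappa_k(s),0)$ and, for $s\ne0$, the block of $b_s$ at $(\kappa_{k+1}(s),1)$. Initially, $a_1$ is
the only free slot of the first ring, and $b_1$ is the only occupied slot of the second. The gap and
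the particle are first at $a_0$ and $b_0$ simultaneously after $k(k+1)-1\ge k^2$ rounds. The particle
then leaves the second ring, which stays empty forever. Now apply \cref{lem:board}.
\end{proof}

For reductions, it is convenient to describe networks by programs. A \emph{program} acts on $k\ge2$
\emph{wires}, each holding at most one particle, and is a sequence of instructions of two kinds. The
instruction $\swap(i,j)$ exchanges the contents of the wires $i$ and $j$. The instruction $\gate(i,j)$
moves a particle from $j$ to $i$ if $j$ is occupied and $i$ is free, and otherwise does nothing. One
execution of the whole sequence is a \emph{pass}.

\begin{lemma}\label{lem:program}
From a program, one can compute in logarithmic space a polyomino, a pixel $h_i$ for each wire $i$, and
a number $\lambda$ with the following properties, in both \FT\ and \SSt. On labeled particles at the
pixels $h_i$, $\lambda$ rotations act like one pass. A particle visits $h_i$ during the run if and only
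if it is on wire $i$ after some number of passes.
\end{lemma}
\begin{proof}
By inserting swaps, we may assume that all instructions have the form $\swap(i,i+1)$ or
$\gate(i,i+1)$, and that the program begins with two copies of $\swap(1,2)$. Number the instructions
from $0$ to $\lambda-1$. The network has a slot $(s,i)$ for each instruction $s$ and wire $i$. If
instruction $s$ is $\gate(i,i+1)$, then $(s,i)$ and $(s,i+1)$ are the front and back of a block. All
other blocks have size one. Let $\nu(s,i)=((s+1)\bmod\lambda,\tau_s(i))$, where $\tau_s$ is the
transposition of instruction $s$ if that is a swap, and the identity otherwise. Placing the block with
front $(s,i)$ at $(\kappa_\lambda(s),i)$ is a layout. Apply \cref{lem:board} and put $h_i=h((0,i))$.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

\subsection{Indistinguishable Particles}

A run may visit superpolynomially many configurations, but \cref{thm:settle} describes all of them.

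\begin{theorem}\label{thm:poly}
Consider cycles of monotone, nonexpansive moves that can be evaluated in polynomial time.
\begin{enumerate}[(a)]
\item The configuration after $t$ moves can be computed in polynomial time, for $t$ given in binary.
\item A pixel that is ever occupied (or free) is so within the first $T(N)+N$ rounds.
\item \textsc{Occupancy}, \textsc{Vacancy}, and \textsc{ShapeReconfiguration} are in \cP.
\item \textsc{TiltCover} is in \cNP.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the cycle have $k$ moves, and fix $0\le j<k$. The configurations after $j,j+k,j+2k,\dots$ moves
arise by iterating a cyclic shift of the cycle, which is a monotone, nonexpansive move. We treat each
$j$ separately. By \cref{thm:settle}, we can compute the first $T(N)$ of these configurations, the next
configuration $D$, and a permutation $\pi$ such that the rest of the sequence is $\pi^t(D)$ for
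$t\ge0$. This gives~(a). It also gives~(b), as every cycle of $\pi$ has length at most $N$. Part~(b)
settles \textsc{Occupancy} and \textsc{Vacancy}.

For \textsc{ShapeReconfiguration}, it remains to decide whether $\pi^t(D)$ equals the target for some
$t$. On a cycle of $\pi$ of length $a$, the values of $t$ for which the two sets agree form the empty
set or a residue class modulo a divisor of $a$. We find this class by trying all $a$ shifts. By the
Chinese remainder theorem, these classes have a common element if and only if any two of them do.

For (d), a witness can be chosen below $k(T(N)+N!)$, and it is verified using~(a).
\end{proof}

Together with the hardness result of~\cite{automata}, part~(d) shows that \textsc{TiltCover} is
\cNP-complete under periodic control in \FT.

We can locate \textsc{Occupancy} exactly. A \emph{comparator circuit} applies a sequence of operations
$(x_i,x_j)\leftarrow(x_i\vee x_j,\,x_i\wedge x_j)$ to Boolean wires with given initial values. The class
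\cCC\ consists of the problems that reduce in logarithmic space to deciding whether a given wire ends
with the value~$1$. It lies between \textsf{NL} and \cP~\cite{mayr,cfl}.

\begin{theorem}\label{thm:cc}
In \FT\ and \SSt, \textsc{Occupancy} and \textsc{Vacancy} are in \cCC. For the rotation,
\textsc{Occupancy} is \cCC-complete in both models, and \textsc{Vacancy} is \cCC-complete in \FT.
\end{theorem}
\begin{proof}
Use one wire per pixel. On a row segment, $\ell_1$ is computed by comparing adjacent pixels from left
to right, with the disjunction going to the left. The move $\ell_\infty$ consists of $N$ such sweeps,
and the other directions are symmetric. By \cref{thm:poly}(b), only polynomially many prefixes of the
run matter. Take a separate circuit for each prefix, and combine the wires of the target pixel by
disjunctions. For \textsc{Vacancy}, first complement all inputs and reverse all comparators, which
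complements every wire.

Conversely, a comparator circuit is a program of $\gate$ instructions on unlabeled particles. For every
wire $i$, add an initially free wire $i'$ and append $\gate(i',i)$. The first pass moves the outputs of
the circuit to the new wires, and later passes change nothing. By \cref{lem:program}, the pixel
$h_{i'}$ is ever occupied if and only if wire $i$ of the circuit ends with the value~$1$.

In \FT, the complement of a configuration evolves in the same way under the opposite moves.
Complementing the configuration and turning the board by $180^\circ$ therefore reduces
\textsc{Occupancy} to \textsc{Vacancy}.
\end{proof}

\subsection{Labeled Particles}

\Cref{thm:settle} concerns only the set of occupied pixels. Inside a periodic configuration, the
particles can keep exchanging their roles, and this is enough for general computation.

\begin{theorem}\label{thm:pspace}
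\textsc{Relocation} and \textsc{LabeledReconfiguration} are \cPS-complete for unit particles in a
polyomino under the rotation, in both \FT\ and \SSt.
\end{theorem}

We reduce from deciding a formula
$\psi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\,\varphi$ with $\varphi$ in conjunctive
normal form, which is \cPS-complete~\cite{qbf}. Particles on rings of prime lengths serve as a clock
with an exponential period. In each pass, the time on this clock determines a permutation of eight
other particles, and the product of these permutations evaluates $\psi$. We begin with the gadget that
reads the clock.

\begin{lemma}\label{lem:fredkin}
For distinct wires $z,y,y'$ with $y$ and $y'$ occupied, six instructions suffice to exchange the
particles on $y$ and $y'$ if and only if $z$ is occupied. The content of $z$ is unchanged.
\end{lemma}
\begin{proof}
Let $F(y)$ be $\gate(z,y)$ followed by $\swap(z,y)$. If $z$ is free, the particle on $y$ moves to $z$
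and back. If $z$ is occupied, the gate does nothing and the two particles are exchanged. So the
sequence $F(y)F(y')F(y)$ has no effect if $z$ is free. Otherwise, it transforms the particles $(a,b,c)$
on $(z,y,y')$ into $(b,a,c)$, then $(c,a,b)$, and finally $(a,c,b)$.
\end{proof}

We multiply permutations from left to right and use two results of Barrington~\cite{barrington}. First,
there are $5$-cycles in $S_5$ whose commutator is a $5$-cycle. Second, given a $5$-cycle $\tau$ and a
Boolean circuit of fan-in two and depth $d$, one can compute a sequence of at most $4^d$ triples
$(z,\tau_0,\tau_1)$, each with an input variable $z$ and $\tau_0,\tau_1\in S_5$, with the following
property. If each triple contributes $\tau_0$ for $z=0$ and $\tau_1$ for $z=1$, the product is $\tau$
when the circuit accepts and the identity otherwise. This takes time polynomial in $4^d$ and the size
of the circuit.

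Let $p_1,\dots,p_{2n+1}$ be the first $2n+1$ primes, and let $\Pi>4^n$ be their product. The
\emph{clock bit} $z_{i,r}$ of a number $t$, for $0\le r<p_i$, is $1$ if and only if
$t\equiv r\pmod{p_i}$. Fix a $5$-cycle $\sigma$ on $\{1,\dots,5\}$. The next lemma is a form of the
argument of Cai and Furst~\cite{caifurst}.

\begin{lemma}\label{lem:gamma}
There are even permutations $\gamma_0,\dots,\gamma_{\Pi-1}$ of $\{1,\dots,8\}$ such that:
\begin{enumerate}[(a)]
\item If $\psi$ is true, then $\Gamma=\gamma_0\cdots\gamma_{\Pi-1}$ equals
  $\sigma\cdot(\sigma(1)\;6)(7\;8)$, which maps $1$ to $6$.
\item If $\psi$ is false, then $\Gamma$ fixes $1$, and no prefix $\gamma_0\cdots\gamma_t$ maps $1$ to $6$.
\item For each permutation $\gamma$, a circuit of fan-in two and depth $\BigO(\log|\psi|)$ that decides
  $\gamma_t=\gamma$ from the clock bits of $t$ can be computed from $\psi$ in polynomial time.
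\end{enumerate}
\end{lemma}
\begin{proof}
All $5$-cycles are conjugate in $S_5$, so there are $5$-cycles $\alpha,\beta$ with
$\alpha\beta\alpha^{-1}\beta^{-1}=\sigma^{-1}$. Then
$\alpha^a\beta^b\alpha^{-a}\beta^{-b}\sigma=\sigma^{1-ab}$ for $a,b\in\{0,1\}$. Writing
$\alpha^{\pm1}$ and $\beta^{\pm1}$ as conjugates of $\sigma$, we obtain constants
$\theta_0,\dots,\theta_4\in S_5$ with
\begin{equation}\label{eq:nand}
\theta_0\,\sigma^a\,\theta_1\,\sigma^b\,\theta_2\,\sigma^a\,\theta_3\,\sigma^b\,\theta_4=\sigma^{1-ab}
\qquad\text{for all }a,b\in\{0,1\}.
\end{equation}
Two levels of \textsc{nand} gates compute an \textsc{or} of \textsc{and}s. So the truth value
$[\psi]\in\{0,1\}$ is the value of the complete binary \textsc{nand} tree of depth $n$ whose leaves are
the values $\varphi(x)$. Expanding this tree by \eqref{eq:nand} expresses $\sigma^{[\psi]}$ as a
product of constants and $4^n$ leaf factors.

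Number the leaf factors by $0\le t<4^n$, and let $t_1\dots t_n$ be the digits of $t$ in base $4$, most
significant first. Factor $t$ is $\sigma^{\varphi(x)}$ with $x_i=t_i\bmod2$. The first factor is
preceded by $\theta_0^n$, and the last is followed by $\theta_4^n$. If $t$ ends in a digit $d<3$ and
then $j$ digits $3$, the constant between the factors $t$ and $t+1$ is
$\theta_4^j\theta_{d+1}\theta_0^j$.

For $t<4^n$, let $\gamma_t$ be factor $t$ times the constant that follows it, with $\theta_0^n$
prepended if $t=0$. Let $\gamma_{4^n}$ be the transposition $(\sigma(1)\;6)$, and let all later
$\gamma_t$ be the identity. Finally, multiply each odd $\gamma_t$ by $(7\;8)$. On $\{1,\dots,6\}$, the
total product is $\sigma^{[\psi]}\cdot(\sigma(1)\;6)$, and its action on $\{7,8\}$ is determined by
parity. This gives~(a). Only $\gamma_{4^n}$ moves $6$, and if $\psi$ is false, the image of $1$ just
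before this permutation is $1\ne\sigma(1)$. This gives~(b).

For (c), we first recover the binary digits of $t$, as in~\cite{bch}. Precompute the numbers
$0\le e_{i,r}<\Pi$ that are congruent to $r$ modulo $p_i$ and to $0$ modulo the other primes. Then
$t=\sum_{i,r}z_{i,r}e_{i,r}-q\Pi$ for the unique $q\in\{0,\dots,2n\}$ that puts the right-hand side in
$[0,\Pi)$. There are polynomially many summands, each with polynomially many bits. Iterated addition,
subtraction, and comparison have standard circuits of logarithmic depth, and all values of $q$ can be
tried in parallel. From the digits of $t$, logarithmic depth suffices to compare $t$ with $0$, $4^n-1$,
and $4^n$, to evaluate $\varphi(x)$, and to test each of the $\BigO(n)$ possibilities for $(j,d)$.
These data determine $\gamma_t$.
\end{proof}

\begin{proof}[Proof of \cref{thm:pspace}]
We construct a program with data wires $y_1,\dots,y_8$ and one clock wire for each bit $z_{i,r}$.
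Initially, the data wires and the clock wires $z_{i,0}$ are occupied. The marked particle is on $y_1$.

Every even permutation $\gamma$ of the data wires is a product of $5$-cycles. Apply Barrington's
theorem to each of these $5$-cycles and the circuit for $\gamma$ from \cref{lem:gamma}(c), and
concatenate the resulting sequences over all $\gamma$. We obtain polynomially many triples whose
product, on the clock bits of $t$, is $\gamma_t$. A triple $(z,\tau_0,\tau_1)$ is realized by swaps
that perform $\tau_0$, followed by $\tau_0^{-1}\tau_1$ conditioned on $z$. The latter is a product of
conditional transpositions, which \cref{lem:fredkin} provides. The program ends with swaps that move
the content of every clock wire $z_{i,r}$ to $z_{i,(r+1)\bmod p_i}$.

By induction, the data wires stay occupied, and pass number $t\ge0$ permutes their particles by
$\gamma_{t\bmod\Pi}$. If $\psi$ is true, the marked particle is on $y_6$ after $\Pi$ passes. If $\psi$
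is false, it returns to $y_1$ after every $\Pi$ passes and is never on $y_6$ between two passes.
\Cref{lem:program} turns the program into an instance of \textsc{Relocation} with target $h_{y_6}$.

For \textsc{LabeledReconfiguration}, the target has the clock particles on their initial pixels and
the data particles permuted by $\sigma\cdot(\sigma(1)\;6)(7\;8)$. If $\psi$ is true, it is reached
after $\Pi$ passes. Otherwise it is never reached, because it has the marked particle on $h_{y_6}$.
\end{proof}

\section{Filling and Draining with a Fixed Cycle}\label{sec:fill}

Although periodic control is weak as a computer, it suffices for the tasks of~\cite{fill}. A board is
\emph{drainable} if some sequence of moves and sinks takes $V$ to $\varnothing$, and \emph{fillable} if
some sequence of moves and sources takes $\varnothing$ to $V$. The number $N$ of pixels can be
exponential in the encoding length of the boundary, so a controller cannot afford to store
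configurations. The greedy construction of reset words for automata avoids this.

\begin{proposition}\label{prop:fill}
Let a polyomino with $n$ corners be fillable from a set $S$ of sources in \FT\ or \SSt. From its
boundary and $S$, one can compute in polynomial time a cycle of length $\BigO(n^2)$ that fills it
within $N$ rounds. The same holds for draining in \FT.
\end{proposition}
\begin{proof}
By~\cite{fill}, each of these hypotheses implies that a lone particle can reach $S$ from every pixel in
\FT. By~\cite[Section~3.2]{automata}, one can compute from the boundary a set $Z$ of at most $2n$
pixels that a lone particle enters after $d_\infty\ell_\infty$ and never leaves.

We treat draining first. Start with the empty word $w'$. As long as a lone particle starting on some
pixel of $Z$ survives $w'$, append a shortest sequence that takes it to $S$, followed by the sink at
that pixel. This happens at most $2n$ times and adds at most $2n$ moves each time. The cycle
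$w=d_\infty\ell_\infty w'$ satisfies $w(\{p\})=\varnothing$ for all $p\in V$. Since $w$ is
nonexpansive, $|w(C)|\le|C|-1$ for every $C\ne\varnothing$, so $N$ rounds drain the board.

The dual of a move of \FT\ or \SSt\ acts on a lone particle like the full tilt in the opposite
direction, and the dual of a source is a sink~\cite{fill}. Reverse all directions in $w$, use the moves
of the given model, and replace sinks by sources. The dual of the resulting cycle is nonexpansive and
removes every lone particle. So the dual drains the board within $N$ rounds, and the cycle itself
fills it.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

Under periodic control, the set of pixels occupied by unit particles settles within a near-quadratic
number of rounds. Whether a given pixel is ever occupied is then a question about a comparator circuit
of polynomial size. The motion of the individual particles within that set remains as hard to predict
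as any computation in polynomial space.

A logarithmic factor separates \cref{thm:settle,thm:lower}, and we do not know which of the two bounds
is closer to the truth. For \textsc{Vacancy} in the single step model, we have shown only membership in
\cCC, and for \textsc{ShapeReconfiguration} only membership in \cP.

Our upper bounds hold on all boards, but our constructions have holes. In view of~\cite{simple}, it is
natural to ask whether \textsc{Relocation} under rotation remains \cPS-complete in polyominoes without
holes. Finally, the cycle of \cref{prop:fill} has quadratic length. How well can the shortest cycle
that fills a given board be approximated?

\begin{thebibliography}{99}

\bibitem{deterministic}
A.~Avila-Jimenez, D.~Barreda, S.-L.~Evans, A.~Luchsinger, A.~Massie, R.~Schweller, E.~Tomai, and
T.~Wylie. General computation using slidable tiles with deterministic global forces.
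arXiv:2512.06574, 2025.

\bibitem{soda}
J.~Balanza-Martinez, T.~Gomez, D.~Caballero, A.~Luchsinger, A.~A.~Cantu, R.~Reyes, M.~Flores,
R.~Schweller, and T.~Wylie. Hierarchical shape construction and complexity for slidable polyominoes
under uniform external forces. In \emph{SODA}, 2020.

\bibitem{barrington}
D.~A.~Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages
in NC$^1$. \emph{J. Comput. Syst. Sci.}, 38(1):150--164, 1989.

\bibitem{bch}
P.~W.~Beame, S.~A.~Cook, and H.~J.~Hoover. Log depth circuits for division and related problems.
\emph{SIAM J. Comput.}, 15(4):994--1003, 1986.

\bibitem{particle}
A.~T.~Becker, E.~D.~Demaine, S.~P.~Fekete, J.~Lonsford, and R.~Morris-Wright. Particle computation:
complexity, algorithms, and logic. \emph{Natural Computing}, 18(1):181--201, 2019.

\bibitem{cccg}
D.~Caballero, A.~A.~Cantu, T.~Gomez, A.~Luchsinger, R.~Schweller, and T.~Wylie. Relocating units in
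robot swarms with uniform control signals is PSPACE-complete. In \emph{CCCG}, 2020.

\bibitem{caifurst}
J.-Y.~Cai and M.~Furst. PSPACE survives constant-width bottlenecks.
\emph{Int. J. Found. Comput. Sci.}, 2(1):67--76, 1991.

\bibitem{cfl}
S.~A.~Cook, Y.~Filmus, and D.~T.~M.~L\^e. The complexity of the comparator circuit value problem.
\emph{ACM Trans. Comput. Theory}, 6(4), 2014.

\bibitem{feder}
T.~Feder. \emph{Stable Networks and Product Graphs}. Mem. Amer. Math. Soc. 555, 1995.

\bibitem{automata}
S.~P.~Fekete, J.~Friemel, P.~Kramer, J.-M.~Reinhardt, C.~Rieck, and C.~Scheffer. Tilt automata:
Gathering particles with uniform external control. arXiv:2603.02796, 2026.

\bibitem{simple}
S.~P.~Fekete, J.~Friemel, J.-M.~Reinhardt, and C.~Scheffer. Reconfiguration of externally controlled
particles in simple, constructible domains. arXiv:2611.37557, 2026.

\bibitem{fill}
S.~P.~Fekete, P.~Kramer, J.-M.~Reinhardt, C.~Rieck, and C.~Scheffer. Drainability and fillability of
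polyominoes in diverse models of global control. In \emph{ICALP}, 2025. arXiv:2504.16762.

\bibitem{lemmens}
B.~Lemmens and R.~Nussbaum. \emph{Nonlinear Perron--Frobenius Theory}. Cambridge University Press, 2012.

\bibitem{mayr}
E.~W.~Mayr and A.~Subramanian. The complexity of circuit value and network stability.
\emph{J. Comput. Syst. Sci.}, 44(2):302--323, 1992.

\bibitem{scheutzow}
M.~Scheutzow. Periods of nonexpansive operators on finite $l_1$-spaces.
\emph{European J. Combin.}, 9, 1988.

\bibitem{qbf}
L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time. In \emph{STOC}, 1973.

\end{thebibliography}
\end{document}
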